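\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RD}{R_{\mathcal{D}}}

\begin{document}
\title{An Elementary Outage Analysis of Cooperative Networks with Spatially Random Energy Harvesting Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the theorem of Ding, Krikidis, Sharif and Poor that randomly located decode-and-forward relays lose no diversity when they are powered by the source signal. The diversity gain is $2$ with a randomly chosen relay or with the relay nearest to the source, and $N+1$ with distributed beamforming over $N$ relays. All three statements are obtained here from one pointwise inequality and the area under a hyperbola. The argument needs no special functions, no distance distributions and no enumeration of decoding sets. It holds for every path loss exponent and every position of the destination, whereas the original analysis assumes exponent two and a distant destination. A second short argument recovers the exact outage probability of random relay selection and its high-SNR approximation, with all constants and an error term.
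\end{abstract}

\section{Introduction}
Simultaneous wireless information and power transfer (SWIPT) allows a node to draw its operating energy from the signal that it decodes \cite{Varshney}. The idea is attractive for relays, which can then forward messages without a battery \cite{Nasir}. It also couples the two hops, because a fade on the incoming link reduces the power available for the outgoing link. It is therefore not obvious that such relays retain the diversity gain of conventional cooperation \cite{Laneman}.

Ding, Krikidis, Sharif and Poor \cite{DKSP} studied this question for relays scattered in a disc around the source. For a randomly chosen relay, they derived the outage probability and an approximation at high signal-to-noise ratio (SNR), which gives diversity gain $2$ \cite[Theorem~1, Corollary~1]{DKSP}. They also obtained diversity gain $2$ for the nearest relay \cite[Theorem~2]{DKSP} and $N+1$ for distributed beamforming \cite[Theorem~3]{DKSP}. The asymptotic results assume that the path loss exponent is $\alpha=2$ and that the disc is small compared with the source-destination distance. For $\alpha>2$, the diversity gains were supported by simulations and their proof was left open.

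The derivations in \cite{DKSP} expand a Bessel function and integrate the expansion against a distance density. For beamforming, they also sum over the sets of relays that decode and integrate powers of logarithms term by term. The closest related analyses follow a similar route. In \cite{DPEP}, the Bessel series gives the decay rate $\frac{\log SNR}{SNR}$ for one relay without a direct link. In \cite[Lemma~1]{DP}, the series is combined with a sum over decoding sets to show full diversity for a scheduling rule with identically distributed channels. The same expansion is used in \cite{Liu} for one fixed relay with a direct link. Spatially random relays with batteries, which behave differently at high SNR, are treated in \cite{Krikidis}.

The present paper gives shorter proofs of all three theorems of \cite{DKSP}, in two independent steps. {\it Firstly}, we show that an outage forces a product of two independent uniform variables to be small at every participating relay, whether or not that relay decodes. The resulting bound does not depend on the relay positions. It therefore gives the three diversity gains at once, for every $\alpha$, without any spatial integration. {\it Secondly}, we obtain the constants in \cite[Theorem~1]{DKSP} by writing the density of a product of two exponential variables as the expectation of a logarithm. The same identity gives the exact leading term of the outage probability for any number of relays.

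Several ingredients are known. Bounding a sum of SNR contributions through its individual terms is a step in the proof of \cite[Theorem~3]{DKSP}. The lower bound by simultaneous deep fades is standard in cooperative diversity \cite{Laneman}. The exponential law of the surplus at a decoding relay is used in \cite{DKSP,DPEP,DP}. Reading high-SNR behavior from a density near the origin follows \cite{WG}, and logarithmic factors are familiar from multihop channels \cite{Coon}. The simplification comes from inequality \eqref{key} and identity \eqref{identity} below, which replace the calculations described above.

Section~\ref{sec:main} describes the network, states a bound common to the three strategies, and then treats each of them. Section~\ref{sec:num} quantifies the effect of the distant-destination assumption, and Section~\ref{sec:con} concludes. The appendix contains the proofs of the theorems and propositions. The multi-source coalition game of \cite{DKSP} is a separate topic and is not considered.

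\section{Outage Performance of Spatially Random Energy Harvesting Relays}\label{sec:main}
We use the model of \cite[Section~II]{DKSP}. The source is at the center of a disc $\DD$ of radius $\RD$, and the destination is at distance $d$ from it. The relays form a Poisson point process of intensity $\lambda_\phi$ in $\DD$. Their number $N$ thus has mean $\mu=\pi\RD^2\lambda_\phi$, and given $N$ their positions are independent and uniform. Relay $i$ is at distance $d_i$ from the source and $c_i$ from the destination.

Let $x_0$, $x_i$ and $y_i$ be the power gains of the direct link, the link into relay $i$ and the link out of it. The fading is Rayleigh, so given the positions these gains are independent exponential variables with respective rates
\[
a_0=1+d^\alpha,\qquad a_i=1+d_i^\alpha,\qquad b_i=1+c_i^\alpha ,
\]
where $\alpha>0$. For source power $P$, unit noise power and target rate $R>0$, put $\epsilon=(2^{2R}-1)/P$.

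In the first time slot, relay $i$ decodes if $x_i\geq\epsilon$, and it harvests the surplus with efficiency $\eta>0$. Its power in the second slot is $\eta P(x_i-\epsilon)^+$, where $t^+=\max\{t,0\}$. Define
\[
z_i=\eta y_i(x_i-\epsilon)^+,\qquad k_i=a_ib_i/\eta .
\]
When a set $\mathcal S$ of relays is used, with the beamformer of \cite{DKSP} if there are several, the combined SNR at the destination is $P(x_0+\sum_{i\in\mathcal S}z_i)$. A relay that fails to decode has $z_i=0$, so all outage cases are covered by
\begin{equation}\label{outage}
\PP_{\mathcal S}=\PP\Big(x_0+\sum_{i\in\mathcal S}z_i<\epsilon\Big).
\end{equation}
This probability is taken over the fading, with the positions and $\mathcal S$ fixed. The diversity gain of a strategy is the limit of $\ln\PP/\ln\epsilon$ as $\epsilon\to0$, where $\PP$ is its average outage probability.

Throughout, $\EE$ denotes expectation and $\gamma$ is Euler's constant. The constants in $O(\cdot)$ depend only on $\alpha$, $d$, $\RD$, $\eta$ and $|\mathcal S|$, and not on the positions. Since $d_i\leq\RD$ and $c_i\leq d+\RD$, every relay satisfies
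\begin{equation}\label{C}
a_i+k_i\leq C\triangleq(1+\RD^\alpha)\Big(1+\frac{1+(d+\RD)^\alpha}{\eta}\Big).
\end{equation}

\begin{theorem}\label{thm:div}
For any positions in $\DD$, any set $\mathcal S$ of $n\geq1$ relays and $0<\epsilon\leq1/C$,
\begin{equation}\label{bounds}
(1-e^{-\epsilon})^{n+1}\leq\PP_{\mathcal S}\leq a_0\epsilon\Big(C\epsilon\ln\frac{e}{C\epsilon}\Big)^{n}.
\end{equation}
Hence every strategy that chooses $n$ relays without observing the fading has diversity gain $n+1$, whatever the distribution of the positions in $\DD$.
\end{theorem}
\begin{IEEEproof}
Given in the appendix.
\end{IEEEproof}

The diversity results in the next three subsections are special cases of this theorem.

\subsection{A randomly chosen relay}
Let the source choose one of the relays uniformly at random, and use only the direct link if $N=0$.

\begin{corollary}\label{cor:random}
Conditioned on $N\geq1$, random relay selection has diversity gain $2$ for all $\alpha$, $d$ and $\RD$.
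\end{corollary}
\begin{IEEEproof}
Take $n=1$ in Theorem~\ref{thm:div}.
\end{IEEEproof}

The constants in the outage probability require more information about the distribution of $z_i$. Let $W$ be the product of two independent exponential variables of unit mean. Conditioning on one factor gives
\begin{equation}\label{G}
G(t)\triangleq\PP(W>t)=\int_0^\infty e^{-u-t/u}\,du .
\end{equation}
By the standard integral representation of the modified Bessel function $\mathrm K_1$, this integral equals $2\sqrt t\,\mathrm K_1(2\sqrt t)$ \cite[Eq.~(10.32.10)]{DLMF}. We use that fact only to write \eqref{exact} in the notation of \cite{DKSP}.

\begin{proposition}\label{prop:f}
For every $t>0$, the density $f$ of $W$ satisfies
\begin{equation}\label{f}
0\leq f(t)-\Big(\ln\frac1t-2\gamma\Big)\leq\pi\sqrt t .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Given in the appendix.
\end{IEEEproof}

The term in parentheses is the beginning of the classical series for $f(t)=2\mathrm K_0(2\sqrt t)$, but the proof does not use that series.

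For a relay with polar coordinates $(r,\theta)$, write
\[
a=1+r^\alpha,\quad b=1+(r^2+d^2-2rd\cos\theta)^{\alpha/2},\quad k=\frac{ab}{\eta},
\]
and let $p(a,b)$ be the outage probability when this relay alone is used.

\begin{theorem}\label{thm:random}
Random relay selection has outage probability
\begin{equation}\label{total}
\PP=e^{-\mu}(1-e^{-a_0\epsilon})+(1-e^{-\mu})\,\bar p,
\end{equation}
where $\bar p=\frac1{\pi\RD^2}\int_0^{2\pi}\!\int_0^{\RD}p(a,b)\,r\,dr\,d\theta$ and, with $q=\sqrt{k(\epsilon-x)}$,
\begin{align}\label{exact}
p(a,b)={}&(1-e^{-a_0\epsilon})(1-e^{-a\epsilon})\\
&+e^{-a\epsilon}\int_0^\epsilon\big(1-2q\mathrm K_1(2q)\big)a_0e^{-a_0x}\,dx .\nonumber
\end{align}
As $\epsilon\to0$,
\begin{equation}\label{expansion}
p(a,b)=a_0\epsilon^2\Big[a+\frac k2\Big(\ln\frac1{k\epsilon}+\frac32-2\gamma\Big)\Big]+O(\epsilon^{5/2}).
\end{equation}
Suppose that $\alpha=2$ and $\RD\leq d$, and let $b_\pm=1+(d\pm\RD)^2$. If $b$ is replaced by a constant $\beta\in[b_-,b_+]$, then $\bar p$ becomes $\Phi(\beta)+O(\epsilon^{5/2})$, where
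\begin{align}\label{Phi}
\Phi(\beta)={}&\frac{a_0\beta\epsilon^2}{4\eta}\bigg[(\RD^2+2)\Big(\ln\frac{\eta}{\beta\epsilon}+2-2\gamma\Big)\\
&-\frac{(1+\RD^2)^2\ln(1+\RD^2)}{\RD^2}\bigg]+\frac{a_0(\RD^2+2)\epsilon^2}{2}.\nonumber
\end{align}
Without this replacement, $\bar p$ lies between $\Phi(b_-)$ and $\Phi(b_+)$, up to $O(\epsilon^{5/2})$.
\end{theorem}
\begin{IEEEproof}
Given in the appendix.
\end{IEEEproof}

Equations \eqref{total} and \eqref{exact} are the exact expression in \cite[Theorem~1]{DKSP}. (The prefactor of the density of $x_0$ is inverted in that statement, but is correct in its proof.)

The approximation in the same theorem uses $\RD\ll d$ to replace every $c_i$ by $d$, which is the choice $\beta=1+d^2$. Its digamma constant is $\psi(1)+\psi(2)=1-2\gamma$, and with this value it coincides with \eqref{total} and \eqref{Phi}, apart from two cosmetic differences. It multiplies the bracket in \eqref{Phi} by $1-a_0\epsilon$, a change that lies within our error term. It also shortens $1-e^{-a_0\epsilon}$ to $a_0\epsilon$ in the term for an empty disc, which we keep exact. Since $b_\pm/(1+d^2)\to1$ as $\RD/d\to0$, the last assertion of Theorem~\ref{thm:random} justifies the replacement. In particular, conditioned on $N\geq1$, the outage probability decays as $\frac{\ln SNR}{SNR^2}$.

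\subsection{The relay nearest to the source}
If the distances are known, the source can choose the relay with the smallest $d_i$. This changes the distribution of the selected position, which plays no role in \eqref{bounds}.

\begin{corollary}\label{cor:nearest}
Conditioned on $N\geq1$, nearest relay selection has diversity gain $2$ for all $\alpha$, $d$ and $\RD$.
\end{corollary}
\begin{IEEEproof}
The choice depends only on the positions, so Theorem~\ref{thm:div} applies with $n=1$.
\end{IEEEproof}

This contains \cite[Theorem~2]{DKSP}, and it shows that no other distance-based choice of one relay has a larger diversity gain. What the distances do affect is the coefficient in \eqref{expansion}, whose leading term is proportional to $ab$. The proof of Theorem~\ref{thm:random} also shows that $p(a,b)$ increases with $a$. Thus, when the relay-destination distances are treated as equal, the nearest relay is the best choice at every SNR; compare \cite[Proposition~1]{DKSP}.

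\subsection{Beamforming over all relays}
Now let $\mathcal S$ consist of all the relays, and hold their number $N\geq1$ fixed.

\begin{corollary}\label{cor:bf}
For all $\alpha$, $d$ and $\RD$, distributed beamforming has diversity gain $N+1$. No decode-and-forward use of the relays in the second slot has a larger gain, even if the relays have their own power supplies.
\end{corollary}
\begin{IEEEproof}
The first claim is Theorem~\ref{thm:div} with $n=N$. If $x_0,\ldots,x_N$ are all below $\epsilon$, then no relay decodes and the direct link fails, regardless of the relay powers. This event has probability at least $(1-e^{-\epsilon})^{N+1}$, which proves the second claim.
\end{IEEEproof}

This contains \cite[Theorem~3]{DKSP}. As in that theorem, the statement concerns a given value of $N$. Averaging over all $N\geq1$ would give diversity gain $2$, because the case $N=1$ has positive probability.

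The next result is not needed for the theorems of \cite{DKSP}. It shows that the power of the logarithm in \eqref{bounds} is exact, and it identifies the coefficient.

\begin{proposition}\label{prop:lead}
Let $|\mathcal S|=n\geq1$ and $L=\ln(1/\epsilon)$. As $\epsilon\to0$,
\begin{equation}\label{lead}
\PP_{\mathcal S}=\frac{a_0\prod_{i\in\mathcal S}k_i}{(n+1)!}\,\epsilon^{n+1}L^n+O(\epsilon^{n+1}L^{n-1}).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Given in the appendix.
\end{IEEEproof}

Since the $N$ positions are independent, the average outage probability of beamforming is asymptotic to $a_0(\EE\{k\})^N\epsilon^{N+1}L^N/(N+1)!$. The path loss exponent and the geometry enter only through the constant.

\section{Numerical Examples}\label{sec:num}
The formulas above measure the error caused by replacing $c_i$ with $d$. The values in this section come from the formulas and not from simulation.

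For $\alpha=2$, the variable $a$ is uniform on $[1,1+\RD^2]$ and $b=a+d^2-2rd\cos\theta$. Hence $\EE\{ab\}=\EE\{a^2\}+d^2\EE\{a\}$, whereas the replacement gives $(1+d^2)\EE\{a\}$. The ratio of these two quantities is $1+\delta$, where
\[
\delta=\frac{\RD^2(3+2\RD^2)}{3(2+\RD^2)(1+d^2)}<\frac23\Big(\frac{\RD}{d}\Big)^2 .
\]
For random selection, the true leading coefficient therefore exceeds the approximate one by less than $2.7\%$ when $d\geq5\RD$. This is the range in which \cite{DKSP} reports agreement with simulations. For $\RD=2.5$ and $d=5$, one finds $\delta\approx0.15$. With beamforming, the corresponding factor is $(1+\delta)^N$.

\section{Conclusion}\label{sec:con}
We have reproved the outage and diversity theorems of \cite{DKSP} by elementary means. The diversity gains follow from a single bound that holds for every placement of the relays, so they require neither $\alpha=2$ nor $\RD\ll d$. The high-SNR constants follow from one estimate for the density of a product of exponential variables. Both arguments use the fact that the relays are chosen without observing the fading. Rules that do observe it need a separate analysis, as the diversity loss of the max-min rule in \cite{DP} illustrates.

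\appendix
\textsl{Proof of Theorem \ref{thm:div}:}
The variables $u_i=1-e^{-a_ix_i}$ and $v_i=1-e^{-b_iy_i}$ are uniform on $[0,1]$, and they are independent of each other and of $x_0$. From $1-e^{-s}\leq s$ we have
\[
u_i\leq a_i\epsilon+a_i(x_i-\epsilon)^+,\qquad v_i\leq\min\{1,b_iy_i\}.
\]
Multiplying these inequalities gives
\begin{equation}\label{key}
u_iv_i\leq a_i\epsilon+k_iz_i .
\end{equation}
In an outage, $x_0<\epsilon$ and $z_i<\epsilon$ for all $i\in\mathcal S$, so $u_iv_i<C\epsilon$ by \eqref{C}. For $0<t\leq1$, the part of the unit square below the hyperbola $uv=t$ has area
\[
t+\int_t^1\frac tu\,du=t\ln\frac et .
\]
Since $\PP(x_0<\epsilon)\leq a_0\epsilon$, independence gives the upper bound in \eqref{bounds}.

Conversely, an outage occurs if $x_0$ and all $x_i$, $i\in\mathcal S$, are below $\epsilon$. These $n+1$ independent variables have rates at least $1$, which gives the lower bound.

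Neither bound involves the positions or the identity of the chosen relays, so both remain valid after averaging. The logarithm of each bound, divided by $\ln\epsilon$, tends to $n+1$.
\hfill$\blacksquare$

\medskip
\textsl{Proof of Proposition \ref{prop:f}:}
Differentiating \eqref{G} gives $f(t)=\int_0^\infty e^{-u-t/u}u^{-1}du$, which tends to $0$ as $t\to\infty$. Differentiating again and substituting $v=t/u$ gives
\[
-tf'(t)=\int_0^\infty e^{-u-t/u}\,\frac{t\,du}{u^2}=G(t).
\]
Dominated convergence on $t\geq t_0>0$ justifies these steps. Writing $\ln^+s=(\ln s)^+$, we obtain
\begin{align}\label{identity}
f(t)&=\int_t^\infty\PP(W>s)\frac{ds}s=\EE\Big\{\ln^+\frac Wt\Big\}\\
&=\EE\Big\{\ln\frac Wt\Big\}+\EE\Big\{\ln^+\frac tW\Big\}.\nonumber
\end{align}
The first term is $\ln(1/t)-2\gamma$, because $\int_0^\infty e^{-u}\ln u\,du=-\gamma$. Since $0\leq\ln^+s\leq\sqrt s$, the second term lies between $0$ and $\sqrt t\,\EE\{W^{-1/2}\}=\sqrt t\,\Gamma(1/2)^2=\pi\sqrt t$.
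\hfill$\blacksquare$

\medskip
\textsl{Proof of Theorem \ref{thm:random}:}
Fix the selected relay and drop its index. With probability $e^{-a\epsilon}$ its incoming gain exceeds $\epsilon$. By memorylessness, the excess is then exponential with rate $a$, so that $kz$ is distributed as $W$. Otherwise $z=0$. Hence, for $t>0$,
\begin{equation}\label{law}
\PP(z<t)=(1-e^{-a\epsilon})+e^{-a\epsilon}\big(1-G(kt)\big),
\end{equation}
and conditioning on $x_0$ gives
\begin{equation}\label{conv}
p(a,b)=\int_0^\epsilon\PP(z<\epsilon-x)\,a_0e^{-a_0x}\,dx .
\end{equation}
This is \eqref{exact}. The disc is empty with probability $e^{-\mu}$, and otherwise the selected relay is uniform in it, which gives \eqref{total}.

Integrating \eqref{f} gives $1-G(s)=s(\ln\frac1s+1-2\gamma)+O(s^{3/2})$. Insert this in \eqref{law} and use $1-e^{-a\epsilon}=a\epsilon+O(\epsilon^2)$. Uniformly for $0<t\leq\epsilon$,
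\begin{equation}\label{cdf}
\PP(z<t)=a\epsilon+kt\Big(\ln\frac1{kt}+1-2\gamma\Big)+O(\epsilon^{3/2}).
\end{equation}
Replacing $e^{-a_0x}$ by $1$ in \eqref{conv} changes it by $O(\epsilon^3\ln\frac1\epsilon)$. Integrating \eqref{cdf} over $(0,\epsilon)$, with
\[
\int_0^\epsilon t\ln\frac1{kt}\,dt=\frac{\epsilon^2}2\Big(\ln\frac1{k\epsilon}+\frac12\Big),
\]
therefore proves \eqref{expansion}.

For $\alpha=2$, the variable $a$ is uniform on $[1,1+\RD^2]$, so $\EE\{a\}=(\RD^2+2)/2$ and
\[
\EE\{a\ln a\}=\frac{(1+\RD^2)^2\ln(1+\RD^2)}{2\RD^2}-\frac{\RD^2+2}4 .
\]
Averaging \eqref{expansion} with $k=a\beta/\eta$ now gives \eqref{Phi}. Finally, \eqref{law} equals $1-e^{-a\epsilon}G(abt/\eta)$, which increases with both $a$ and $b$. By \eqref{conv}, so does $p(a,b)$. The last assertion follows from $b_-\leq b\leq b_+$.
\hfill$\blacksquare$

\medskip
\textsl{Proof of Proposition \ref{prop:lead}:}
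By \eqref{law} and \eqref{f}, the density of $z_i$ on $(0,\epsilon)$ is at least
\[
m_i=e^{-a_i\epsilon}k_i\Big(\ln\frac1{k_i\epsilon}-2\gamma\Big)=k_iL+O(1),
\]
which is positive for small $\epsilon$. The density of $x_0$ there is at least $m_0=a_0e^{-a_0\epsilon}$. Put $m=m_0\prod_{i\in\mathcal S}m_i$. On the cube $[0,\epsilon)^{n+1}$, the joint law of $x_0$ and the $z_i$ is thus $m$ times Lebesgue measure plus a nonnegative measure $\nu$.

By \eqref{cdf}, $\PP(z_i<\epsilon)=k_i\epsilon L+O(\epsilon)$. Hence the probability of the cube and the number $m\epsilon^{n+1}$ both equal
\[
a_0\Big(\prod_{i\in\mathcal S}k_i\Big)\epsilon^{n+1}L^n+O(\epsilon^{n+1}L^{n-1}),
\]
and $\nu$ has mass $O(\epsilon^{n+1}L^{n-1})$. The outage region in \eqref{outage} is a simplex of volume $\epsilon^{n+1}/(n+1)!$ inside the cube, and \eqref{lead} follows.
\hfill$\blacksquare$

\end{document}
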